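\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Amp}{\mathrm{Amp}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\numberwithin{equation}{section}

\title{A mass inequality and local positivity for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCleerey and Xiao proved that, for a big $(1,1)$-class $L$, the Seshadri constant of the movable class $\langle L^{n-1}\rangle$ vanishes exactly along the divisorial part of the non-K\"ahler locus of $L$. We give a short proof. The sequences of Zariski decompositions and exceptional divisors in the original argument are replaced by one inequality for the mass of a positive current, obtained by truncating two potentials. The proof also gives a uniform lower bound away from the vanishing locus.
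\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a complex projective manifold of dimension $n\geq 2$. For a point $x\in X$, write $\pi:Y\to X$ for its blow-up and $E$ for the exceptional divisor. Two numbers record how positive a $(1,1)$-class $M$ is at $x$. For $M$ nef there is Demailly's Seshadri constant \cite{Dem92a}, and for $M$ pseudo-effective there is Lehmann's Nakayama constant \cite{Leh13}:
\begin{align*}
 s_x(M)&=\sup\{t\geq 0\mid \pi^*M-tE\ \text{is nef}\},\\
 n_x(M)&=\sup\{t\geq 0\mid \pi^*M-tE\ \text{is pseudo-effective}\}.
\end{align*}
McCleerey and Xiao \cite{MX20} carried both invariants over to $(n-1,n-1)$-classes by convex duality. Their main theorem, Theorem \ref{thmC} below, determines where the resulting Seshadri constant vanishes. The purpose of this paper is to prove it more simply.

\subsection{Polar transform}
The cones $\Eff_1(X)$ and $\Mov_1(X)$ of pseudo-effective and movable $(n-1,n-1)$-classes are dual to the cones $\Nef^1(X)$ and $\Eff^1(X)$ of nef and pseudo-effective $(1,1)$-classes. The invariants of \cite{MX20} are the polar transforms, in the sense of \cite{LX16}, of $s_x$ and $n_x$. They are compared with the two transforms of the volume introduced in \cite{Xia17}. For $\alpha\in\Eff_1(X)$ one sets
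\begin{equation*}
 N_x(\alpha)=\inf_{M\ \text{K\"ahler}}\frac{\alpha\cdot M}{s_x(M)},\qquad
 \widehat{\vol}(\alpha)^{(n-1)/n}=\inf_{M\ \text{K\"ahler}}\frac{\alpha\cdot M}{\vol(M)^{1/n}},
\end{equation*}
and for $\alpha\in\Mov_1(X)$ one sets
\begin{equation*}
 S_x(\alpha)=\inf_{M\ \text{big}}\frac{\alpha\cdot M}{n_x(M)},\qquad
 \mathfrak M(\alpha)^{(n-1)/n}=\inf_{M\ \text{big}}\frac{\alpha\cdot M}{\vol(M)^{1/n}}.
\end{equation*}
The numbers $N_x(\alpha)$ and $S_x(\alpha)$ are called the Nakayama and Seshadri constants of $\alpha$ at $x$. All classes are allowed to be transcendental.

\subsection{Main results}
We prove all three theorems of \cite{MX20}. The first two give the basic properties of $N_x$ and $S_x$. Put $e=(-E)^{n-1}$.

\begin{thmx}\label{thmA}
If $\alpha\in\Eff_1(X)$ and $x\in X$, then
\begin{enumerate}
\item $N_x(\alpha)\geq\widehat{\vol}(\alpha)^{(n-1)/n}$;
\item $N_x(\alpha)$ is the largest $t\geq0$ with $\pi^*\alpha+te\in\Eff_1(Y)$.
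\end{enumerate}
\end{thmx}

\begin{thmx}\label{thmB}
If $\alpha\in\Mov_1(X)$ and $x\in X$, then
\begin{enumerate}
\item $S_x(\alpha)\leq\mathfrak M(\alpha)^{(n-1)/n}$;
\item $S_x(\alpha)$ is the largest $t\geq0$ with $\pi^*\alpha+te\in\Mov_1(Y)$;
\item $\alpha$ is an interior point of $\Mov_1(X)$ exactly when $\inf_{y\in X}S_y(\alpha)>0$.
\end{enumerate}
\end{thmx}

For a big class $L$, let $\Delta(L)$ be the union of the divisorial components of its non-K\"ahler locus $E_{nK}(L)$. By the work of Lehmann and Xiao \cite{LX19}, a movable class $\alpha$ with $\mathfrak M(\alpha)>0$ is the positive product $\langle L_\alpha^{n-1}\rangle$ of a unique big and movable class $L_\alpha$. We need this fact only to give the symbol $L_\alpha$ its meaning.

\begin{thmx}\label{thmC}
Let $L$ be any big $(1,1)$-class and $\alpha=\langle L^{n-1}\rangle$. There is a constant $c>0$ such that
\begin{equation*}
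 S_x(\alpha)=0\ \text{ for all } x\in\Delta(L),\qquad
 S_x(\alpha)\geq c\ \text{ for all } x\notin\Delta(L).
\end{equation*}
In particular, for a boundary class $\alpha$ of $\Mov_1(X)$ with $\mathfrak M(\alpha)>0$, the zero set of $x\mapsto S_x(\alpha)$ is $\Delta(L_\alpha)$.
\end{thmx}

The statement in \cite{MX20} has $S_x(\alpha)>0$ in place of the uniform bound. This positivity is the substantial half of the theorem. We deduce it from the following inequality (Proposition \ref{prop mass}): there is a K\"ahler form $\omega$ such that every closed positive $(1,1)$-current $T$ satisfies
\begin{equation}\label{eq intro}
 \langle L^{n-1}\rangle\cdot\{T\}\ \geq\ \int_{X\setminus E_{nK}(L)}T\wedge\omega^{n-1}.
\end{equation}
Such a current has no mass on analytic sets of codimension at least two. The right side therefore controls the Lelong numbers of $T$ at all points outside $\Delta(L)$, which is what Theorem \ref{thmC} asserts.

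\subsection{Relation to other work}
The proof of positivity in \cite{MX20} takes a minimizing sequence for $S_x(\alpha)$ and forms the divisorial Zariski decomposition of each term. The positive parts are disposed of by a result of \cite{LX19} and the semicontinuity of $n_x$. A bound on the number of components of the negative parts then produces a sequence of exceptional prime divisors through $x$. By Boucksom's lemma on the accumulation of their rays \cite{Bou04}, it has a constant subsequence, and \cite[Theorem D]{WN19} places that divisor in $E_{nK}(L)$. Fulger \cite{Ful} independently proved an algebraic version for curve classes, valid in any characteristic, and also argues with sequences of divisors. None of these steps occurs here. Our proof of positivity uses the definition of $\langle L^{n-1}\rangle$, a K\"ahler current that is smooth off $E_{nK}(L)$, and textbook facts about positive currents.

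The first half of the proof of \eqref{eq intro} establishes an elementary case of a known kind of inequality. See Collins--Tosatti \cite[Section 8]{CT} when $T$ is a divisor, and Vu \cite[Theorem 3.5]{Vu} and Nguyen--Su--Vu \cite[Theorem 1.1]{NSV} for general non-pluripolar products, where density currents are used. We prove the case we need directly. The truncations are standard in pluripotential theory, as in \cite{BEGZ10}. Our contribution is to combine them into \eqref{eq intro} and to observe that this settles the theorem.

The vanishing on $\Delta(L)$ comes, as in \cite{MX20}, from the relation $\alpha\cdot D=0$ of \cite{BFJ09,WN19}. We claim nothing new for that half, and include its short derivation from the differentiability of the volume. Theorem \ref{thmA} and Theorem \ref{thmB}(2) are formal, and for these we follow \cite{MX20}. For Theorem \ref{thmB}(1) we run Demailly's mass concentration \cite{Dem93} with envelopes, as Witt Nystr\"om \cite{WN19} does along a divisor. This treats all big classes and all points at once. Our proof of Theorem \ref{thmB}(3) needs neither $L_\alpha$ nor Zariski decompositions.

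\subsection{Organization}
Section \ref{sec prel} states the results we quote. Section \ref{sec nak} expresses $n_x$ and $S_x$ through Lelong numbers, and Section \ref{sec local} contains the proofs of the theorems. A reader who wants only Theorem \ref{thmC} can go from Corollary \ref{cor test} directly to Section \ref{sec proofC}.

\section{Preliminaries}\label{sec prel}

We take $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Positive currents are always closed, and have bidegree $(1,1)$ unless we say otherwise. The class of $T$ is $\{T\}$. For a divisor $D$ we write $[D]$ for its current and $D$ for its class.

\subsection{Positive classes}
We use the dualities
\begin{equation}\label{eq dual}
 \Eff_1(X)=\Nef^1(X)^*,\qquad \Mov_1(X)=\Eff^1(X)^*,
\end{equation}
proved in \cite{DP04} and in \cite{BDPP13,WN19} respectively.

A K\"ahler current is a positive current that dominates a K\"ahler form, and a class $L$ is big if it contains one. The set $E_{nK}(L)$ consists of the points where every K\"ahler current in $L$ has positive Lelong number. By Demailly's regularization \cite{Dem92b}, it makes no difference to allow only currents with analytic singularities, as is done in \cite{MX20}. The complement of $E_{nK}(L)$ is denoted by $\Amp(L)$.

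Let $\theta\in L$ be a smooth form. By \cite[Theorem 3.17]{Bou04}, $E_{nK}(L)$ is a proper analytic subset, and there are a K\"ahler form $\omega$ and a $\theta$-psh function $\psi$ such that
\begin{equation}\label{eq TL}
 T_L:=\theta+dd^c\psi\geq\omega,\qquad \psi\ \text{is smooth on}\ \Amp(L).
\end{equation}

\subsection{Positive products and volume}\label{sec products}
We recall two local facts from \cite[Chapter III, Section 3]{Dem}. Let $\Theta$ be a positive $(n-1,n-1)$-current, $\eta$ a smooth closed real $(1,1)$-form, and $u$ an $\eta$-psh function.
\begin{itemize}
\item If $u$ is locally integrable with respect to the trace measure of $\Theta$, then
$(\eta+dd^cu)\wedge\Theta:=\eta\wedge\Theta+dd^c(u\Theta)$
is a positive measure. It is the ordinary product wherever $\Theta$ is smooth.
\item This integrability holds for every $u$ if $\Theta$ is locally of the form $(dd^cv)^{n-1}$ with $v$ bounded and psh (the Chern--Levine--Nirenberg inequality).
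\end{itemize}

Let $\theta$ be a smooth form in a big class $L$. A $\theta$-psh function $\varphi$ has minimal singularities if every $\theta$-psh function is at most $\varphi+O(1)$. An example is $V_\theta$, the largest nonpositive $\theta$-psh function. By \eqref{eq TL}, such a $\varphi$ is locally bounded on $\Amp(L)$. The Bedford--Taylor product $(\theta+dd^c\varphi)^{n-1}$ on $\Amp(L)$, extended by zero, is a closed positive current $\Theta_\varphi$ on $X$. Its class does not depend on $\varphi$, and by definition
\begin{equation}\label{eq product}
 \langle L^{n-1}\rangle=\{\Theta_\varphi\}.
\end{equation}
See \cite[Section 1]{BEGZ10}, or the summary in \cite[Section 2.2]{WN19}. This class agrees with the one constructed through modifications in \cite{BDPP13,BFJ09}, and it is movable.

The volume $\vol(L)$ is the supremum of $\int_XT_{ac}^n$ over the positive currents $T\in L$, where $T_{ac}$ is the absolutely continuous part. It equals $L^n$ for nef $L$ \cite{Bou02}. For $L$ big and any $(1,1)$-class $M$, one has
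\begin{equation}\label{eq diff}
 \frac{d}{dt}\Big|_{t=0}\vol(L+tM)=n\,\langle L^{n-1}\rangle\cdot M
\end{equation}
by \cite{BFJ09} and \cite[Theorem C]{WN19}. We use \eqref{eq diff} only in Lemma \ref{lem orth}.

Finally, if $g$ is a smooth function and $P(g)$ is the largest $\theta$-psh function below $g$, then by \cite{BD12,DT21}
\begin{equation}\label{eq contact}
 \vol(L)=\int_{\{P(g)=g\}}(\theta+dd^cg)^n .
\end{equation}
We use \eqref{eq contact} only for Theorem \ref{thmB}.

\subsection{Lelong numbers}\label{sec lelong}
The following facts are classical; see \cite{Siu74} and \cite[Chapter III]{Dem}. Let $T$ be a positive current. Its Lelong number $\nu(T,x)$ is the largest $\tau$ such that a local potential of $T$ is at most $\tau\log|z|^2+O(1)$ in coordinates centred at $x$. For a prime divisor $D$, the number $\nu(T,D)=\min_{y\in D}\nu(T,y)$ satisfies $\mathbf 1_DT=\nu(T,D)[D]$, so that $T-\nu(T,D)[D]$ is positive. The current $T$ has no mass on analytic sets of codimension at least two. For the blow-up of $x$ one has $\nu(\pi^*T,E)=\nu(T,x)$.

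The ratios $r^{2-2n}\int_{B(x,r)}T\wedge(dd^c|z|^2)^{n-1}$ decrease to $\nu(T,x)$ as $r\downarrow0$. Using one radius in finitely many charts, we get for each K\"ahler form $\omega$ a constant $c_\omega>0$ such that
\begin{equation}\label{eq lelong mass}
 \int_XT\wedge\omega^{n-1}\geq c_\omega\,\nu(T,x)\qquad\text{for all $T$ and all $x$}.
\end{equation}

For Theorem \ref{thmB} we also need that $\{T\}$ is nef if all Lelong numbers of $T$ vanish \cite{Dem92b}.

\section{Nakayama constants for $(1,1)$-classes}\label{sec nak}

The two propositions of this section are stated in \cite[Section 3]{MX20}. The first is standard, and we recall the usual proof.

\begin{prop}\label{prop lelong}
For a pseudo-effective class $M$, the number $n_x(M)$ is the supremum of $\nu(T,x)$ over the positive currents $T\in M$.
\end{prop}

\begin{proof}
For such a $T$, the current $\pi^*T-\nu(T,x)[E]$ is positive, so $\nu(T,x)\leq n_x(M)$. Conversely, let $R\in\pi^*M-tE$ be positive, with $t\geq0$. Write $R+t[E]=\pi^*\eta+dd^cv$ with $\eta\in M$ smooth. Viewed on $X\setminus\{x\}$, the function $v$ is $\eta$-psh and bounded above, so it extends to an $\eta$-psh function $u$ on $X$. Then $T=\eta+dd^cu$ satisfies $\pi^*T=R+t[E]$, whence $\nu(T,x)\geq t$.
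\end{proof}

\begin{cor}\label{cor test}
Let $\alpha\in\Mov_1(X)$ and $s\geq0$. Then $S_x(\alpha)\geq s$ if and only if $\alpha\cdot\{T\}\geq s\,\nu(T,x)$ for every positive current $T$.
\end{cor}

\begin{proof}
If only currents in big classes are tested, this is the definition of $S_x$ together with Proposition \ref{prop lelong}. For an arbitrary $T$, test $T+\e\omega$ with $\omega$ K\"ahler and let $\e\to0$.
\end{proof}

\begin{prop}\label{prop volume}
If $L$ is big, then $\vol(L)\leq n_x(L)^n$ at every point $x$.
\end{prop}

\begin{proof}
Take a chart centred at $x$ that contains the closure of $B=\{|z|<1\}$, and a cut-off function $\chi\geq0$ supported in the chart and equal to $1$ on $B$. By cutting off a local potential, choose a smooth form $\theta\in L$ that vanishes on $B$. Fix $\tau>n_x(L)$ and put
\begin{equation*}
 g_\e=\tau\chi\log(|z|^2+\e).
\end{equation*}
The functions $P(g_\e)$ decrease as $\e\downarrow0$, and their limit is at most $\tau\log|z|^2$ on $B$. By Proposition \ref{prop lelong} no $\theta$-psh function has this property, so the limit is identically $-\infty$. The nested compact sets $\{P(g_\e)\geq0\}$ are therefore empty for small $\e$. Since $g_\e\geq0$ outside $B$, the contact set $\{P(g_\e)=g_\e\}$ then lies in $B$, and \eqref{eq contact} gives
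\begin{equation*}
 \vol(L)\leq\tau^n\int_{\mathbb C^n}\big(dd^c\log(|z|^2+\e)\big)^n=\tau^n.
\end{equation*}
Now let $\tau$ decrease to $n_x(L)$.
\end{proof}

\section{Local positivity for $(n-1,n-1)$-classes}\label{sec local}

Each $(1,1)$-class on $Y$ has the form $\pi^*M-sE$. From $(-E)^n=-1$ we get
\begin{equation}\label{eq pairing}
 (\pi^*M-sE)^n=M^n-s^n,\qquad (\pi^*\alpha+te)\cdot(\pi^*M-sE)=\alpha\cdot M-ts.
\end{equation}

\subsection{Nakayama constants for pseudo-effective classes}

\subsubsection{Proof of Theorem \ref{thmA}}
For $M$ K\"ahler the class $\pi^*M-s_x(M)E$ is nef. Hence $s_x(M)^n\leq M^n$ by \eqref{eq pairing}, and (1) follows.

Suppose next that $\pi^*M-sE$ is K\"ahler, so that $s>0$. A K\"ahler form in this class pushes forward to a current in $M$ that is a K\"ahler form off $x$ and whose local potential $u$ tends to $-\infty$ at $x$. Replacing $u$ by a regularized maximum of $u$ and $|z|^2-k$, with $k$ large, shows that $M$ is K\"ahler. Also $s\leq s_x(M)$ by definition.

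By these two observations and \eqref{eq pairing}, for $t\geq0$ the class $\pi^*\alpha+te$ is nonnegative on $\Nef^1(Y)$ if and only if $\alpha\cdot M\geq t\,s_x(M)$ for all K\"ahler $M$. This says that $t\leq N_x(\alpha)$, so (2) follows from \eqref{eq dual} on $Y$. \qed

\subsection{Seshadri constants for movable classes}

\subsubsection{Proof of Theorem \ref{thmB}}
Part (1) is immediate from Proposition \ref{prop volume}.

If $M$ is big, then $\pi^*M-n_x(M)E$ is pseudo-effective. If $\pi^*M-sE$ is big, then its push-forward $M$ is big and $s\leq n_x(M)$. By \eqref{eq pairing}, for $t\geq0$ the class $\pi^*\alpha+te$ is thus nonnegative on $\Eff^1(Y)$ if and only if $t\leq S_x(\alpha)$. With \eqref{eq dual} this proves (2).

For (3), fix a K\"ahler form $\omega$ with class $A$. If $\alpha$ is an interior point, then $\alpha-\e A^{n-1}$ is movable for some $\e>0$. So $S_y(\alpha)\geq\e c_\omega$ for all $y$, by \eqref{eq lelong mass} and Corollary \ref{cor test}.

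If $\alpha$ is a boundary point, then by \eqref{eq dual} there is a positive current $T\neq0$ whose class $M$ satisfies $\alpha\cdot M=0$. If $\nu(T,y)>0$ for some $y$, then $S_y(\alpha)=0$ by Corollary \ref{cor test}. Otherwise $M$ is nef. In that case $\vol(A+tM)\geq t\,A^{n-1}\cdot M>0$ for $t>0$, and (1) gives, for any $y$,
\begin{equation*}
 S_y(\alpha)\leq\frac{\alpha\cdot(A+tM)}{\vol(A+tM)^{1/n}}\leq\frac{\alpha\cdot A}{(t\,A^{n-1}\cdot M)^{1/n}}.
\end{equation*}
Letting $t\to\infty$, we again find $S_y(\alpha)=0$. \qed

\subsubsection{Proof of Theorem \ref{thmC}}\label{sec proofC}
Let $L$ be big, and write $\alpha=\langle L^{n-1}\rangle$ and $\Omega=\Amp(L)$. Fix $T_L=\theta+dd^c\psi\geq\omega$ as in \eqref{eq TL}.

\begin{prop}\label{prop mass}
Every positive current $T$ on $X$ satisfies
\begin{equation*}
 \alpha\cdot\{T\}\geq\int_\Omega T\wedge\omega^{n-1}.
\end{equation*}
\end{prop}

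\begin{proof}
Let $\varphi$ be a $\theta$-psh function with minimal singularities and let $\Theta=\Theta_\varphi$. By \eqref{eq product}, $\Theta$ lies in $\alpha$ and has no mass outside $\Omega$. Write $T=\eta+dd^cu$ with $\eta$ smooth. Since $\varphi$ is locally bounded on $\Omega$, the function $u$ is locally integrable there with respect to $\Theta$, and $T\wedge\Theta$ is a positive measure on $\Omega$.

First we truncate $u$. Choose $C>0$ with $\eta\leq C\omega$. The functions $u_j=\max(u,-j)$ are bounded and $C\omega$-psh, so $(C\omega+dd^cu_j)\wedge\Theta$ is a positive measure on all of $X$. Its mass is $\int_XC\omega\wedge\Theta$ by Stokes' theorem. On $\Omega$ we have $u_j\Theta\to u\Theta$ by dominated convergence, so these measures converge weakly there to $(C\omega-\eta+T)\wedge\Theta$. The mass of an open set is lower semicontinuous under weak limits, so
\begin{equation*}
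 \int_\Omega(C\omega-\eta)\wedge\Theta+\int_\Omega T\wedge\Theta\leq\int_XC\omega\wedge\Theta.
\end{equation*}
The first integral is unchanged if taken over $X$. Hence
\begin{equation}\label{eq fatou}
 \int_\Omega T\wedge\Theta\leq\int_X\eta\wedge\Theta=\alpha\cdot\{T\}.
\end{equation}

Next we truncate $\psi$. For each $k$, the $\theta$-psh function $\varphi=\max(\psi,V_\theta-k)$ has minimal singularities. As $V_\theta\leq0$, it equals $\psi$ on the open set $\Omega_k=\Omega\cap\{\psi>-k\}$. On this set $\Theta_\varphi$ is the smooth form $T_L^{n-1}\geq\omega^{n-1}$, so \eqref{eq fatou} gives
\begin{equation*}
 \int_{\Omega_k}T\wedge\omega^{n-1}\leq\alpha\cdot\{T\}.
\end{equation*}
The sets $\Omega_k$ increase to $\Omega$, and the proposition follows.
\end{proof}

The other half of the theorem rests on the following known fact \cite{BFJ09,WN19}.

\begin{lem}\label{lem orth}
If $D\subset E_{nK}(L)$ is a prime divisor, then $\alpha\cdot D=0$.
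\end{lem}

\begin{proof}
Let $t>0$ and let $R\in L+tD$ be a positive current. Put $a=\nu(R,D)$ and $b=\nu(T_L,D)$. If $a<t$, then
\begin{equation*}
 \frac{b\,(R-a[D])+(t-a)(T_L-b[D])}{b+t-a}
\end{equation*}
is a K\"ahler current in $L$ with Lelong number zero at some point of $D$, contrary to $D\subset E_{nK}(L)$. So $R-t[D]$ is a positive current in $L$. The positive currents in $L+tD$ and in $L$ thus have the same absolutely continuous parts, and $\vol(L+tD)=\vol(L)$ for all $t>0$. Now apply \eqref{eq diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $D_1,\dots,D_r$ be the components of $\Delta(L)$. If $x\in D_i$, then $S_x(\alpha)\mult_x(D_i)\leq\alpha\cdot D_i=0$ by Corollary \ref{cor test} and Lemma \ref{lem orth}. So $S_x(\alpha)=0$.

Now let $x\notin\Delta(L)$, and let $T$ be any positive current. The positive current $T'=T-\sum_i\nu(T,D_i)[D_i]$ agrees with $T$ on $\Omega$ and near $x$. It has no mass on the $D_i$. It has none on the other components of $E_{nK}(L)$ either, since these have codimension at least two. By Proposition \ref{prop mass} and \eqref{eq lelong mass},
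\begin{equation*}
 \alpha\cdot\{T\}\geq\int_\Omega T\wedge\omega^{n-1}=\int_XT'\wedge\omega^{n-1}\geq c_\omega\,\nu(T',x)=c_\omega\,\nu(T,x).
\end{equation*}
Corollary \ref{cor test} gives $S_x(\alpha)\geq c_\omega$. The last assertion of the theorem is the case $L=L_\alpha$.
\end{proof}

\subsection{Further discussions}

\subsubsection{Divisors outside the non-K\"ahler locus}
For a prime divisor $D\not\subset E_{nK}(L)$, Proposition \ref{prop mass} with $T=[D]$ reads $\alpha\cdot D\geq\int_D\omega^{n-1}>0$. This is the implication of \cite[Theorem D]{WN19} that is quoted at the end of the proof in \cite{MX20}. Here it is a special case of the mass inequality.

\subsubsection{K\"ahler manifolds}
Projectivity was used only through \eqref{eq diff} and the second duality in \eqref{eq dual}. The proofs of Proposition \ref{prop mass} and of the lower bound in Theorem \ref{thmC} need neither, so they apply to every compact K\"ahler manifold. A recent preprint of Tosatti \cite[Corollary 1.2]{Tos} proves both \eqref{eq diff} and the duality in that setting. Given this result, the proofs above yield Theorems \ref{thmA} and \ref{thmB} and the first assertion of Theorem \ref{thmC} on all compact K\"ahler manifolds.

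\end{document}
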